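\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bM{\mathbf{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{exm*}{Example}
\newtheorem*{rmks*}{Remarks}

\title{The Freiman--Ruzsa Theorem with an Optimal Number of Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that $|A+A| \le K|A|$ in an abelian group of bounded torsion.
Two conjectures, of Marton and of Ruzsa, describe $A$ from opposite ends, and both are now theorems:
$A$ is covered by $K^{O(1)}$ cosets of a subgroup of size at most $|A|$,
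and by one coset of a subgroup of size $2^{O(K)}|A|$.
We determine the trade-off between the number of cosets and the size of the subgroup.
For large $t$, the set $A$ is covered by $K^{1+(2+o(1))/\log_2 t}$ cosets of a subgroup of size at most $K^t|A|$,
and the constant $2$ is best possible throughout the range $t = K^{o(1)}$.
In particular, $K^{1+\eps}$ cosets of a subgroup of size $K^{O(1)}|A|$ suffice,
and so do $O(K)$ cosets of a subgroup of size $2^{K^\eps}|A|$.
The same sharp bound holds in $\Z^n$, for translates of a subspace of dimension $t\log_2 K$.

\begin{flushleft}
\emph{Keywords:} sumset; doubling; covering; entropy

\emph{MSC:} 11P70 (11B30, 94A17)
\end{flushleft}
\end{abstract}

\section{Introduction}

Throughout, $A$ is a finite non-empty set in an abelian group,
$K$ is an upper bound on its \emph{doubling constant} $|A+A|/|A|$, and logarithms are to base $2$.
We say that a group has \emph{torsion $r$} if $rx=0$ for all its elements.
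In such a group, a set of small doubling must be dense in a coset.

\begin{thm}[Ruzsa~\cite{ruzsa}]\label{ruzsa}
In a group of torsion $r$, a set with $|A+A| \le K|A|$
lies in a coset of a subgroup of size at most $K^2r^{K^4}|A|$.
\end{thm}

Ruzsa's paper proposes two ways to make this efficient.
His own conjecture keeps the single coset and asks for size $r^{O(K)}|A|$.
Marton's conjecture keeps the size below $|A|$ and asks for $K^{O(1)}$ cosets.
Both are cases of one question: how many cosets are needed once the size of the subgroup is prescribed?
For $r \ge 2$ and $K,t \ge 1$, let $N(r,K,t)$ be the least $N$ such that, in every group of torsion $r$,
$$ |A+A| \le K|A| \quad\Longrightarrow\quad
A \text{ is covered by $N$ cosets of a subgroup of size at most } K^t|A| . $$

Sparse vectors give a lower bound.
Let $p$ be a prime factor of $r$,
and let $A \subseteq \F_p^d$ consist of all sums of $j$ distinct basis vectors.
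Then $|A| = \binom dj$ and $|A+A| \le \binom{d+2j}{2j}$.
Suppose that $t \to \infty$ and $\log K/\log t \to \infty$.
Fix $0<\delta<1/4$, and take
$$ j = \left\lfloor \frac{\log K}{\log(t\log^2 t)} \right\rfloor, \qquad
   d = \left\lfloor (1-\delta)\frac{4j}{e}K^{1/j} \right\rfloor \;\ge\; jt\log^2 t . $$
By Stirling's formula $|A| = K4^j(1-\delta)^j2^{o(j)}$,
and the doubling constant is at most $K(1-\delta)^j2^{o(j)} \le K$.
A subspace of size at most $K^t|A|$ has dimension $O(tj\log t)=o(d)$.
Modulo such a subspace, $d-o(d)$ of the basis vectors stay independent,
so $A$ meets at least $\binom{d-o(d)}{j} = 2^{-o(j)}|A|$ of its cosets.
Since $\delta$ is arbitrary,
\begin{equation}\label{lower}
N(r,K,t) \;\ge\; K^{1+(2-o(1))/\log t} \qquad\text{for } t \to \infty,\; t = K^{o(1)} .
\end{equation}

The two ends of the question have been settled separately.
Ruzsa's conjecture was proved by compressions for $r=2$~\cite{green_tao,evenzohar},
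and for prime $r$ by Even-Zohar and Lovett~\cite{evenzohar_lovett}, with sharp bounds.
Jing, Kong and Roy~\cite{jkr} recently proved it for all $r$.
Marton's conjecture was proved by Gowers, Green, Manners and Tao~\cite{ggmt1,ggmt2},
with $(2K)^{O(r^3)}$ cosets. For $r=2$, Liao~\cite{liao} lowered the exponent to $9$.
We show that between these ends the truth is given by~\eqref{lower}.

\begin{thm}\label{main}
For $r \ge 2$ and $\eps>0$ there is $t_0=t_0(r,\eps)$ such that, for all $K \ge 1$ and $t \ge t_0$,
$$ N(r,K,t) \;\le\; K^{1+(2+\eps)/\log t} . $$
\end{thm}

Here are three special cases, for fixed $r$.
\begin{itemize}
\item
For constant $t$, the exponent in Marton's conjecture drops to $1+\eps$,
if the subgroup may be polynomially larger than $A$.
The least admissible $t$ is $2^{(2+o(1))/\eps}$ as $\eps \to 0$.
\item
For $t=K^\delta$ and large $K$, we need only $2^{(2+o(1))/\delta}K$ cosets, a number linear in $K$.
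For $t=K/\log^2K$ we get $(4+o(1))K$ cosets of a subgroup of size $2^{o(K)}|A|$.
Their span gives the bound $r^{(4+o(1))K}|A|$ in Theorem~\ref{ruzsa}.
\item
The theorem has content for very large doubling.
If $|A+A| \le |A|^{2-\eta}$,
then $A$ is covered by $|A|^{1-\eta+\eps}$ cosets of a subgroup of size $|A|^{O_\eps(1)}$.
\end{itemize}

In torsion-free groups, the corresponding ends are the weak polynomial Freiman--Ruzsa theorem~\cite{gmt,ggmt1}
and Freiman's lemma, which bounds the dimension of $A$ by $O(K)$.
The trade-off is the same, and the above example, placed in $\Q^d$, shows that it is again sharp.

\begin{thm}\label{lattice}
For $\eps>0$ and $t \ge t_0(\eps)$, every $A \subseteq \Q^n$ with $|A+A| \le K|A|$
is covered by at most $K^{1+(2+\eps)/\log t}$ translates of a subspace of dimension at most $t\log K$.
\end{thm}

We treat both settings at once.
From now on $R$ is either $\Z/r\Z$ or $\Q$, a \emph{group} is an $R$-module,
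and a \emph{subgroup} is a submodule.
The \emph{rank} $\rk W$ of a subgroup is its least number of generators over $R$.
Constants may depend on $R$.
Random variables take finitely many values, $H$ and $I$ denote entropy and mutual information,
and $X/W$ is the image of $X$ modulo $W$.
The two theorems come from the following statement:
after dividing by a subgroup of small rank, entropy is almost additive.

\begin{thm}\label{entropy}
Let $\eps>0$ and $t \ge t_0(R,\eps)$.
For every random variable $X$ in a group, there is a subgroup $W$ with $\rk W \le tH(X)$
such that, for every $Y$ independent of $X$,
$$ H\bigl((X+Y)/W\bigr) \;\ge\; \left(1-\frac{1+\eps}{\log t}\right)\bigl(H(X/W)+H(Y/W)\bigr) . $$
\end{thm}

The closest earlier work is that of Cohen and Zakharov~\cite{cohen_zakharov}.
They proved that a set in $\F_2^n$ with $|A+A| \le |A|^{2-\eta}$
has $|A|^{\eta-o(1)}$ elements in a subspace of dimension $O_\eta(\log|A|)$.
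They deduced this from an entropic statement, in essence the qualitative form of Theorem~\ref{entropy} in $\F_2^n$,
and they singled out sparse random vectors as a key example.
For $r=2$, our Claim~\ref{claim1} should be regarded as a form of their result.
What we add is the exact rate, for every torsion and in characteristic zero, and the resulting covering theorems.

Section~\ref{fibres} studies the law of a summand given the sum,
and shows when it is concentrated on a subgroup of small rank.
The use of such fibres, and of arrays of independent copies, comes from~\cite{ggmt1,ggmt2}.
The theorems are proved in Section~\ref{proofs}.
We rely on two known results, both stated in terms of the Ruzsa distance
$d[X;Y] = H(X-Y)-\frac12H(X)-\frac12H(Y)$, where $X$ and $Y$ are taken independent.

\begin{thm}[Entropic Balog--Szemer\'edi--Gowers, {\cite[Appendix A]{ggmt1}}]\label{bsg}
Let $P,Q$ be random variables in a group, possibly dependent, and let $Z=P+Q$. Then
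$$ \E_{z \sim Z}\, d\bigl[(P \mid Z=z);(Q \mid Z=z)\bigr] \;\le\; 3I(P;Q)+2H(Z)-H(P)-H(Q) . $$
\end{thm}

\begin{thm}[Polynomial Freiman--Ruzsa~\cite{gmt,ggmt1,ggmt2}]\label{pfr}
There is $C_0=C_0(R) \ge 1$ such that, for any $X,Y$ with $d=d[X;Y]$, some subgroup $W$ satisfies
$$ H(X/W) \le C_0d, \qquad \rk W \le C_0\bigl(H(X)+H(Y)\bigr) . $$
Moreover, $\log|W| \le H(X)+C_0d$ if $R=\Z/r\Z$, and $\rk W \le C_0d$ if $R=\Q$.
\end{thm}

\begin{proof}(from the published statements)
Let $U$ be uniform on a finite set $S$ and independent of $X$.
Then $|H(X)-H(U)| \le 2d[X;U]$, and for every $W$,
$$ H(X/W)+H(U)-\log|S/W| \;\le\; H(X-U) \;\le\; H(U)+2d[X;U] . $$
Hence $H(X/W) \le 2d[X;U]+\log|S/W|$.
For $R=\Z/r\Z$, there is a finite subgroup $S$ with $d[X;U]=O(r^3d)$ by~\cite[Theorem 1.3]{ggmt2},
and we take $W=S$.

For $R=\Q$ we may assume that the values lie in $\Z^n$.
If $d$ is below an absolute constant,
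then~\cite[Proposition 1.3]{gmt} gives a finite subgroup $S$, necessarily $\{0\}$, with $d[X;U]=O(d)$.
We take $W=\{0\}$.
Otherwise~\cite[Proposition 1.2]{gmt} gives a set $S$ with $d[X;U]=O(d)$ and $|S-S| \le 2^{O(d)}|S|$,
so also $|S+S| \le 2^{O(d)}|S|$.
By the weak polynomial Freiman--Ruzsa theorem~\cite{ggmt1},
some $S' \subseteq S$ with $|S'| \ge 2^{-O(d)}|S|$ lies in a translate of a subspace $W$ of dimension $O(d)$.
Then $|S/W| \le |S+S|/|S'| \le 2^{O(d)}$.

In both cases, the general bound on $\rk W$ follows from $2d \le H(X)+H(Y)$.
\end{proof}

\section{Sums and Fibres}\label{fibres}

A \emph{variable} $\bX=(X \mid \xi)$ is a random variable $X$ in a group,
together with a random variable $\xi$, called its \emph{side information}.
We put $H(\bX)=H(X \mid \xi)$ and $\bX/W=(X/W \mid \xi)$.
The \emph{sum} of $\bX$ and $\bY=(Y \mid \upsilon)$ is $\bX+\bY=(X+Y \mid \xi,\upsilon)$,
where the two pairs are taken independent.
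The sum of $n$ independent copies of $\bX$ is denoted $n\bX$.
The entropy lost in addition is
$$ s(\bX,\bY) \;=\; H(\bX)+H(\bY)-H(\bX+\bY) \;=\; H(X \mid X+Y,\xi,\upsilon) , $$
and we write $s(\bX)=s(\bX,\bX)$.
The \emph{fibre} of $\bX$ is the variable
$$ \bX^* \;=\; (X \mid X+X',\xi,\xi') , $$
where $(X',\xi')$ is an independent copy of $(X,\xi)$.
Thus $H(\bX^*)=s(\bX)$.
We write $n\bX^*$ for $n(\bX^*)$.

The entropy of $\bX$ inside the cosets of $W$ is
$$ H_W(\bX) \;=\; H(\bX)-H(\bX/W) \;=\; H(X \mid X/W,\xi) . $$
We call $\bX$ \emph{$\lambda$-free} if $H_W(\bX) \le \lambda \rk W$ for every subgroup $W$.
Additional side information can only decrease $H_W$, so it preserves this property.

\begin{lemma}\label{basic}
For all variables $\bX,\bY$, subgroups $W$ and $n \ge 1$:
\begin{enumerate}
\item[(i)] $s(\bX,\bY) \le s(\bX/W,\bY/W)+H_W(\bX)$.
\item[(ii)] $H(n\bX^*) \le s(n\bX)$.
\item[(iii)] If $n\bX$ is $\lambda$-free, then so is $n\bX^*$.
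\item[(iv)] $\sum_{i \ge 0}2^{-i}s(2^i\bX) \le 2H(\bX)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), given $X+Y$, first reveal $X/W$ and then $X$.
For (ii) and (iii), consider $X_1+\dots+X_n$.
In $n\bX^*$ it is conditioned on every sum $X_k+X_k'$,
in $(n\bX)^*$ only on their total, and in $n\bX$ on neither.
For (iv), the $i$th term equals $2\bigl(2^{-i}H(2^i\bX)-2^{-i-1}H(2^{i+1}\bX)\bigr)$, so the series telescopes.
\end{proof}

Any variable becomes free, together with its first few multiples, in a suitable quotient.

\begin{lemma}\label{free}
For every $\bX$, $n \ge 0$ and $\lambda>0$ there is a subgroup $W$ with
$\rk W \le (2^{n+1}-1)H(\bX)/\lambda$
such that $2^i(\bX/W)$ is $\lambda$-free for $0 \le i \le n$.
\end{lemma}

\begin{proof}
Choose $W$ to minimize $\lambda\rk W+\sum_{i=0}^nH\bigl(2^i(\bX/W)\bigr)$.
The minimum is attained, since the sum takes finitely many values.
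Comparison with $W=\{0\}$ bounds the rank.
Passing to $W' \supseteq W$ raises the first term by at most $\lambda\rk(W'/W)$, and raises none of the others.
So none of the others can drop by more than this amount.
\end{proof}

\begin{exm*}
Let $X \in \F_2^d$ have independent coordinates, each equal to $1$ with probability $j/d$, where $d/j$ is large.
Then $H(X) \approx j\log(d/j)$.
Two copies of $X$ hardly overlap,
so $X^*$ is essentially uniform on the coordinate subspace supported by their sum.
Likewise $2^{-i}s(2^iX) \approx 2j$ as long as $2^i \ll d/j$.
In this range Lemma~\ref{basic}(ii) is nearly an equality, and so is Lemma~\ref{basic}(iv).
\end{exm*}

The main result of this section is that the example is typical.
Whenever Lemma~\ref{basic}(ii) is nearly tight,
almost all the entropy of the fibre lies in a random subgroup of small rank.

\begin{lemma}[Structure of Tight Fibres]\label{structure}
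For every $0<\gamma<1$ there are a power of two $a \ge 2$, and constants $0<\theta \le \gamma$ and $C$,
with the following property. Suppose that
$$ H(a\bX^*) \;\ge\; (1-\theta)h, \qquad\text{where } h=s(a\bX) . $$
Then $(a\bX)^*$ can be realized as $(U \mid \Omega)$, jointly with a random variable $\zeta$, so that:
\begin{itemize}
\item $\zeta$ determines $\Omega$, a subgroup $W$, and the coset $U+W$,
\item $H(U \mid \zeta) \ge (1-\gamma)h$,
\item $\E\rk W \le Ch$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $C_1=C_0+1$, choose an integer $\ell \ge 36C_1^2/\gamma$, and set
$$ m=2\cdot4^\ell, \qquad a=2^{m-1}, \qquad \theta=\frac{\gamma}{10C_1m}, \qquad
   C=8C_0\ell, \qquad \tau=m\theta h \le h . $$
Take independent copies $(X_\omega,\xi_\omega)$ of $\bX$, indexed by $\omega \in \{0,1\}^m$.
Let $\Omega$ consist of $\sum_\omega X_\omega$ and all the $\xi_\omega$.
If $T$ is the sum of any half of the $X_\omega$,
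then $(T \mid \Omega)$ is a copy of $(a\bX)^*$, and $H(T \mid \Omega)=h$.
We use the $m$ half sums
$$ U_i=\sum_{\omega:\,\omega_i=1}X_\omega . $$
They have two properties which pull in opposite directions.
\begin{enumerate}
\item
\emph{They are nearly independent.}
Pair each $\omega$ with its neighbour in direction $i$.
The $a$ pair sums determine $\sum_\omega X_\omega$ and every $U_k$ with $k \ne i$.
Given these pair sums and the $\xi_\omega$, the variable $U_i$ is a copy of $a\bX^*$.
Hence $H\bigl(U_i \mid \Omega,(U_k)_{k \ne i}\bigr) \ge (1-\theta)h$.
By the chain rule, for every set $J$ of indices,
\begin{equation}\label{indep}
I\bigl((U_i)_{i \in J};(U_i)_{i \notin J} \mid \Omega\bigr) \;\le\; |J|\theta h \;\le\; \tau .
\end{equation}
\item
\emph{Their sums grow slowly.}
Let $k=2^j-1<m$.
The coefficient of $X_\omega$ in $U_1+\dots+U_k$ is $\omega_1+\dots+\omega_k$, a number with $j$ binary digits.
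Complementing $\omega$ complements all these digits, so each digit equals $1$ for exactly half of the $\omega$.
Thus $U_1+\dots+U_k=\sum_{b<j}2^bT_b$, where each $T_b$ is a half sum.
Adding one more term,
\begin{equation}\label{slow}
H(U_1+\dots+U_{2^j} \mid \Omega) \;\le\; (j+1)h .
\end{equation}
\end{enumerate}

We construct $W$ in two rounds.
At each stage some indices are \emph{used}.
We hold a random variable $\Omega'$, which determines $\Omega$ and is a function of $\Omega$ and the used $U_i$,
and a subgroup $W$ determined by $\Omega'$.
Initially no index is used, $\Omega'=\Omega$ and $W=\{0\}$.
For distinct unused indices $i_1,\dots,i_k$ put
$$ f(k) \;=\; H\bigl((U_{i_1}+\dots+U_{i_k})/W \mid \Omega'\bigr) . $$
This does not depend on the choice of indices.
Indeed, a permutation of the unused coordinates of $\{0,1\}^m$ permutes the pairs $(X_\omega,\xi_\omega)$.
It preserves their joint law, the used $U_i$, and the information carried by $\Omega'$.
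It also preserves $W$, because we always choose the subgroup in Theorem~\ref{pfr}
as a function of the two distributions to which that theorem is applied.

\emph{One round.}
Suppose that at least $3k$ indices are unused, and let $D=f(2k)-f(k)$.
We use $2k$ more indices, and find $W' \supseteq W$ such that the new function $f'$ satisfies
\begin{equation}\label{round}
f'(k) \le C_1(2D+3\tau), \qquad \E\rk(W'/W) \le 2C_0f(k) .
\end{equation}
In this paragraph all entropies are conditioned on $\Omega'$.
Let $P,Q,V$ be the sums, modulo $W$, of three disjoint $k$-tuples of unused $U_i$, and let $Z=P+Q$.
By~\eqref{indep}, both $I(P;Q)$ and $I(P;V \mid Z)$ are at most $\tau$.
By Theorem~\ref{bsg}, the conditional laws of $P$ and $Q$ given $(\Omega',Z)$
are at average distance at most $2D+3\tau$.
Apply Theorem~\ref{pfr} to these laws, for each value of $(\Omega',Z)$.
This gives $W'$ with the rank stated in~\eqref{round}, such that the quotient map $\pi$ satisfies
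$$ H(\pi P \mid Z) \;\le\; C_0(2D+3\tau) . $$
To pass from $P$ to the fresh sum $V$, note that
\begin{align*}
f(k)+D \;\ge\; H(P+V \mid Z)
&\;\ge\; H(\pi P+\pi V \mid Z)+H(P+V \mid Z,\pi P,\pi V) \\
&\;\ge\; H(\pi V \mid Z,P)+H(P \mid Z,\pi P,V) \\
&\;\ge\; H(\pi V \mid Z)+H(P \mid Z)-H(\pi P \mid Z)-2\tau .
\end{align*}
Also $H(P \mid Z)=H(P,Q)-H(Z) \ge f(k)-D-\tau$.
Therefore $H(\pi V \mid Z) \le C_1(2D+3\tau)$.
Appending $Z$ to $\Omega'$ gives~\eqref{round}.

\emph{Two rounds.}
Let $f_0,f_1,f_2$ be the successive functions $f$.
By~\eqref{slow} we have $f_0(4^\ell) \le 3\ell h$.
So some $j$ with $\ell \le j<2\ell$ has $f_0(2^{j+1})-f_0(2^j) \le 3h$.
A round with $k=2^j$ gives $f_1(2^j) \le 9C_1h$, and leaves at least $4^\ell \ge 2^{j+1}$ unused indices.
Next, some $j'$ with $0 \le j'<j$ has $f_1(2^{j'+1})-f_1(2^{j'}) \le 9C_1h/\ell$.
A round with $k=2^{j'}$, followed by~\eqref{indep}, gives
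$$ f_2(1) \;\le\; f_2(2^{j'})+\tau \;\le\; 18C_1^2h/\ell+(3C_1+1)\tau . $$
Since $f_1 \le f_0$, each round adds at most $4C_0\ell h$ to the expected rank, by~\eqref{slow}.
Finally, let $U$ be an unused $U_i$, and let $\zeta=(\Omega',U/W)$. Then
$$ H(U \mid \zeta) \;=\; H(U \mid \Omega')-f_2(1) \;\ge\; h-\tau-f_2(1) \;\ge\; (1-\gamma)h . \qedhere $$
\end{proof}

Freeness prevents independent subgroups of small rank from interfering with one another.
So near-tightness at one scale controls many of the later scales.

\begin{cor}\label{persist}
In Lemma~\ref{structure}, suppose also that $a\bX$ is $\lambda$-free. Then, for every $q \ge 1$,
$$ s(qa\bX) \;\ge\; (1-\gamma-Cq\lambda)\,qh . $$
\end{cor}

\begin{proof}
Take $q$ independent copies $(U_i,\zeta_i,W_i)$ of $(U,\zeta,W)$.
Write $\boldsymbol\zeta=(\zeta_1,\dots,\zeta_q)$ and $W_{<i}=W_1+\dots+W_{i-1}$.
By Lemma~\ref{basic}(ii) applied to $a\bX$, we have $s(qa\bX) \ge H(U_1+\dots+U_q \mid \boldsymbol\zeta)$.
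Given $\boldsymbol\zeta$, the sum $U_1+\dots+U_{i-1}$ is independent of $U_i$ and lies in a fixed coset of $W_{<i}$.
Adding $U_i$ therefore raises its entropy by at least
$$ H(U_i/W_{<i} \mid \boldsymbol\zeta) \;=\; H(U_i \mid \zeta_i)-H(U_i \mid U_i/W_{<i},\boldsymbol\zeta) . $$
The first term is at least $(1-\gamma)h$.
The subgroup $W_{<i}$ is independent of the $i$th copy,
and $\zeta_i$ determines the side information of $a\bX$ in that copy.
So the second term is at most $\E H_{W_{<i}}(a\bX) \le \lambda qCh$.
Now sum over $i$.
\end{proof}

\section{An Upper Bound on \texorpdfstring{$N(r,K,t)$}{N(r,K,t)}}\label{proofs}

\begin{proof}(of Theorems~\ref{main} and~\ref{lattice}, given Theorem~\ref{entropy})
Let $X$ be uniform on $A$, so that $d[X;-X] \le \log K$.
Theorem~\ref{pfr} gives a subgroup $W_0$ with $H(X/W_0) \le C_0\log K$.
It satisfies $|W_0| \le K^{C_0}|A|$ if $R=\Z/r\Z$, and $\rk W_0 \le C_0\log K$ if $R=\Q$.
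Put $t'=t/(2C_0\log r)$ in the first case, and $t'=t/(2C_0)$ in the second.
Apply Theorem~\ref{entropy} to $X/W_0$, with parameters $t'$ and $\eps/4$.
We obtain $W \supseteq W_0$ with $\rk(W/W_0) \le C_0t'\log K$.
For $t \ge 2C_0$ this gives $|W| \le K^t|A|$ or $\rk W \le t\log K$, respectively.

Suppose that $A$ meets $N$ cosets of $W$.
Pick one element of $A$ from each, and let $Y$ be uniform on these elements and independent of $X$.
Then $H(X/W) \le H(Y/W)=\log N$. Since $X+Y$ takes its values in $A+A$,
$$ \log K \;\ge\; H(X+Y)-H(X) \;\ge\; H\bigl((X+Y)/W\bigr)-H(X/W)
   \;\ge\; \left(1-\frac{2+\eps/2}{\log t'}\right)\log N . $$
The middle step uses $H(X+Y) \ge H((X+Y)/W)+H(X \mid X/W)$.
For large $t$, this yields $N \le K^{1+(2+\eps)/\log t}$.
\end{proof}

\begin{proof}(of Theorem~\ref{entropy})
By Lemma~\ref{free} with $n=0$, there is $W$ with $\rk W \le tH(X)$ such that $X/W$ is $(1/t)$-free.
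The theorem is then Claim~\ref{claim3} below, applied to $X/W$ and $Y/W$.
We reach that claim in three steps.
First we show that a free variable loses a vanishing proportion of its entropy when added to itself.
Then we find the rate, and finally we allow two different summands.

\begin{claim}[the loss is small]\label{claim1}
For every $\beta>0$ there is $\lambda>0$ such that $s(\bX) \le \beta H(\bX)$ for every $\lambda$-free variable $\bX$.
\end{claim}

\begin{proof}
Let $b \le 1$ be the infimum of the numbers $\beta$ for which such a $\lambda$ exists, and suppose that $b>0$.
Let $a=2^u$, $\theta$ and $C$ be given by Lemma~\ref{structure} with $\gamma=b/4$.

For every small $\lambda>0$ there is a variable $\bX$ with $s(\bX)>(b-\lambda)H(\bX)>0$,
such that $2^i\bX$ is $\lambda$-free for all $i \le u+1$.
To see this, start with a $(\lambda^2/2^{u+3})$-free variable $\bY$ with $s(\bY)>(b-\lambda/2)H(\bY)$,
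and take the quotient given by Lemma~\ref{free} with $n=u+1$.
By Lemma~\ref{basic}(i), this lowers $s$ by at most $\lambda H(\bY)/2$.

Let $\lambda \to 0$, and measure all entropies in units of $H(\bX)$.
By the definition of $b$, every $\lambda$-free $\bY$ has $s(\bY) \le (b+o(1))H(\bY)$,
that is, $H(2\bY) \ge (2-b-o(1))H(\bY)$.
By Lemma~\ref{basic}(iii), this applies to $\bY=2^i\bX^*$. Hence, for $i \le u+1$,
\begin{equation}\label{chain}
s(2^i\bX) \;\ge\; H(2^i\bX^*) \;\ge\; b(2-b)^i-o(1) .
\end{equation}
Since $H(2^{i+1}\bX)=2H(2^i\bX)-s(2^i\bX)$, induction gives $H(2^i\bX) \le (2-b)^i+o(1)$ for these $i$.
As $2^i\bX$ is $\lambda$-free, it follows that $s(2^i\bX) \le b(2-b)^i+o(1)$.
So equality holds throughout~\eqref{chain}, up to $o(1)$.

In particular, the hypothesis of Lemma~\ref{structure} holds once $\lambda$ is small.
Corollary~\ref{persist} with $q=2$ now gives, in the limit,
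$$ b(2-b)^{u+1} \;\ge\; 2(1-\gamma)\,b(2-b)^u . $$
This says that $2-b \ge 2-b/2$, a contradiction.
\end{proof}

\begin{claim}[the rate]\label{claim2}
Let $\eps>0$, and let $t$ be sufficiently large.
For every variable $\bX$ there is a subgroup $W$ with $\rk W \le tH(\bX)$ and
$$ s(\bX/W) \;\le\; \frac{2+\eps}{\log t}\,H(\bX) . $$
\end{claim}

\begin{proof}
Fix a small $\gamma>0$, and let $a=2^u$, $\theta$ and $C$ be as in Lemma~\ref{structure}.
Choose $\beta>0$ with $(1-\beta/2)^u \ge 1-\theta/2$.
Put $n=\lfloor\gamma\log t\rfloor$ and $\lambda=2^{n+1}/t \le 2t^{\gamma-1}$.
For large $t$, Claim~\ref{claim1} holds with these $\beta$ and $\lambda$.
Let $W$ be given by Lemma~\ref{free}, so that $\rk W \le tH(\bX)$. Write
$$ \bY_i=2^i(\bX/W), \qquad \sigma_i=2^{-i}s(\bY_i) . $$
We have to bound $\sigma_0$, and we know from Lemma~\ref{basic}(iv) that $\sum_i\sigma_i \le 2H(\bX)$.

Suppose that $i+u \le n$.
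The variables $2^j\bY_i^*$ with $j \le u$ are $\lambda$-free by Lemma~\ref{basic}(iii).
Applying Claim~\ref{claim1} $u$ times,
\begin{equation}\label{step}
a2^i\sigma_{i+u} \;=\; s(a\bY_i) \;\ge\; H(a\bY_i^*) \;\ge\; (1-\theta/2)\,a2^i\sigma_i .
\end{equation}
Consider $i=0,u,2u,\dots$ as long as $i+u \le n$.
If $\sigma_{i+u}>(1+\theta/2)\sigma_i$ for all of them, then
$$ \sigma_0 \;\le\; 2(1+\theta/2)^{-\lfloor n/u\rfloor}H(\bX) . $$
The factor here decays like a power of $t$, which is more than enough.

Otherwise, take the first such $i$ with $\sigma_{i+u} \le (1+\theta/2)\sigma_i$.
Then $\sigma_i \ge \sigma_0$.
By~\eqref{step} we have $\sigma_{i+u} \ge (1-\gamma)\sigma_0$ and $H(a\bY_i^*) \ge (1-\theta)s(a\bY_i)$.
Thus Corollary~\ref{persist} applies to $\bY_i$.
Taking $q=2^j$, we get
$$ \sigma_{i+u+j} \;\ge\; (1-2\gamma)\sigma_{i+u} \;\ge\; (1-3\gamma)\sigma_0
   \qquad\text{whenever } 1 \le 2^j \le \frac{\gamma}{C\lambda} . $$
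For large $t$ there are at least $(1-2\gamma)\log t$ such values of $j$. Summing over them,
$$ (1-2\gamma)(1-3\gamma)\,\sigma_0\log t \;\le\; 2H(\bX) , $$
and the claim follows if $\gamma$ is small enough in terms of $\eps$.
\end{proof}

\begin{claim}[two summands]\label{claim3}
If $X$ is $\lambda$-free and $Y$ is independent of $X$, then
$$ s(X,Y) \;\le\; \frac{1+o(1)}{\log(1/\lambda)}\bigl(H(X)+H(Y)\bigr) , $$
where $o(1) \to 0$ as $\lambda \to 0$, uniformly in $X$ and $Y$.
\end{claim}

\begin{proof}
Put $h=H(X)+H(Y)$ and $t=\lambda^{-1}/\log^2(1/\lambda)$.
Then $\log t \sim \log(1/\lambda)$ and $\lambda t=o(1/\log t)$.
Apply Claim~\ref{claim2} to $X+Y$.
We obtain $W$ with $\rk W \le th$, such that the images $\bar X,\bar Y$ modulo $W$ satisfy
$s(\bar X+\bar Y) \le (2+o(1))h/\log t$.
Let $\sigma=s(\bar X,\bar Y)$.
By Lemma~\ref{basic}(i) we have $s(X,Y) \le \sigma+\lambda th$, so it suffices to bound $\sigma$.

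The two variables
$$ \bX=(\bar X \mid \bar X+\bar Y), \qquad \bY=(\bar Y \mid \bar X+\bar Y) $$
both have entropy $\sigma \le h$.
Take independent copies $\bar X_1,\bar Y_1,\bar X_2,\bar Y_2$, and let $S$ be their sum. Then
\begin{equation}\label{cross}
s(\bar X+\bar Y) \;=\; H(\bar X_1+\bar Y_2 \mid S)
\;\ge\; H(\bar X_1+\bar Y_2 \mid \bar X_1+\bar Y_1,\,\bar X_2+\bar Y_2)
\;=\; 2\sigma-s(\bX,\bY) .
\end{equation}
Let $\bM$ be $\bX$ or $\bY$ according to a fair coin, which is included in the side information.
Then $H(\bM)=\sigma$, and $s(\bX,\bY) \le 2s(\bM)$.
This inequality holds in every quotient as well.
By Claim~\ref{claim2} there is $W' \supseteq W$ with $\rk W' \le 2th$,
modulo which $s(\bM)$ is at most $3\sigma/\log t$.
The entropy of $\bX$ inside the cosets of $W'/W$ is at most $H_{W'}(X) \le 2\lambda th$.
So Lemma~\ref{basic}(i) gives
$$ s(\bX,\bY) \;\le\; 6\sigma/\log t+2\lambda th . $$
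Substituting this into~\eqref{cross}, we find that $(2-o(1))\sigma \le (2+o(1))h/\log t$.
\end{proof}

With Claim~\ref{claim3} in hand, Theorem~\ref{entropy} is proved.
\end{proof}

\begin{rmks*} (on the proof)
\begin{enumerate}
\item
The constant $2$ is the one in Lemma~\ref{basic}(iv).
Apart from that telescoping sum, the argument only has to show that the loss $\sigma_0$ recurs,
almost undiminished, at almost $\log t$ dyadic scales.
The constant $C_0$ affects $t_0$ and nothing else.
This is why a sharp bound can be derived from Theorem~\ref{pfr}, which is not sharp.
\item
The subgroup in Theorem~\ref{entropy} does not depend on $Y$.
This lets us cover all of $A$ rather than a large part of it,
since we may choose $Y$ after $W$, with equal weight on every coset that meets $A$.
\item
Claim~\ref{claim1} is proved by a limiting argument, and we have not extracted an explicit $t_0$.
\end{enumerate}
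\end{rmks*}

\section{Discussion}

Theorem~\ref{main} and the bound~\eqref{lower} determine $\log(N(r,K,t)/K)$ asymptotically,
whenever $t \to \infty$ and $t=K^{o(1)}$.
When $t=K^\delta$ is a fixed power of $K$, we have $N(r,K,t)=O(K)$, but we do not find the exact constant.
Sums of $j$ basis vectors show that it is at least $\binom{2j}{j}$ for $\delta<1/j$,
while our upper bound is $4^{1/\delta}$.
It seems plausible that the central binomial coefficients give the true answer.
In particular, our result does not recover the sharp bounds of~\cite{evenzohar,evenzohar_lovett} for a single coset,
which have $2K$ in the exponent where we have $4K$.
We also do not know whether $t_0$ can be taken independent of $r$.

Theorem~\ref{lattice} controls dimension only.
For sets of integers one would like to cover $A$ by $K^{1+\eps}$ translates of a progression of small rank and size.
Raghavan~\cite{raghavan} obtains $K^{O(\log\log K)}$ translates,
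of a convex progression of dimension $O(\log K\log\log K)$ and size $K^{O(\log\log K)}|A|$.
Our proof passes to quotient groups several times,
and adapting it would require a substitute for the quotient by a progression.
We leave this open.

\end{document}
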